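\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\ap}{\overline{\mathfrak a_+}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\ord}{{\rm ord}}

\begin{document}
\title[Semistable limits of $\Q$-Fano group compactifications]
{A direct construction of semistable limits of $\Q$-Fano group
compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a $\Q$-Fano compactification of a connected complex reductive
group. We give a short proof of the theorem of Yan Li and ZhenYe Li that
determines the semistable degeneration of $M$. The degeneration is defined by
a monomial valuation on the big cell, and we check directly that it is the
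only special $\R$-test configuration minimizing the H-invariant. The proof
uses neither a classification of test configurations nor the general
existence and uniqueness theorems for minimizers. Its deepest input is the
Kawamata-Viehweg vanishing theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a Fano manifold. By the solution of the Hamilton-Tian conjecture
\cite{TZ,CW,Bam}, the normalized K\"ahler-Ricci flow on $M$ subconverges to a
K\"ahler-Ricci soliton on a $\Q$-Fano variety. Chen-Sun-Wang \cite{CSW}
reached this variety from $M$ by two algebraic degenerations. The first one is
governed by the H-invariant of Tian-Zhang-Zhang-Zhu \cite{TZZZ}.
Dervan-Sz\'ekelyhidi \cite{DS} showed that it minimizes this invariant, and
Han-Li \cite{HL} showed that no other special $\R$-test configuration does.
Accordingly, on any $\Q$-Fano variety, the \emph{semistable degeneration}
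means the unique special $\R$-test configuration minimizing the H-invariant,
and its central fibre is the \emph{semistable limit}. Blum-Liu-Xu-Zhuang
\cite{BLXZ} proved that it always exists, using the finite generation theorem
of Liu-Xu-Zhuang \cite{LXZ}.

Now let $G$ be a connected complex reductive group. A \emph{$\Q$-Fano
$G$-compactification} is a normal projective $G\times G$-variety $M$ that
contains $G$ as its open orbit and has $-K_M$ ample and $\Q$-Cartier. Li-Li
\cite{LL} found the semistable degeneration of such an $M$. To state their
answer, let $P_+$ be the anticanonical moment polytope, $2\rho$ the sum of the
positive roots and $\pi(y)=\prod_{\alpha\in\Phi_+}\langle\alpha,y\rangle^2$.
Each $\Lambda$ in the closed dominant chamber $\ap$ gives a filtration
$\F_\Lambda$ of the anticanonical ring (see \eqref{F-Lambda}) and a number
\begin{align}\label{calH}
\mathcal H(\Lambda)=\ln\frac{\int_{P_+}e^{\Lambda(y-2\rho)}\pi(y)\,dy}
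{\int_{P_+}\pi(y)\,dy}.
\end{align}

\begin{theo}\label{main}
Let $M$ be a $\Q$-Fano $G$-compactification. Then $\mathcal H$ has exactly
one minimum point $\Lambda_0$ in $\ap$, and $\F_0:=\F_{\Lambda_0}$ has the
following properties.
\begin{itemize}
\item[(1)] $\F_0$ is a $G\times G$-equivariant special $\R$-test
configuration.
\item[(2)] $H(\F)\geq H(\F_0)=\mathcal H(\Lambda_0)$ for every filtration
$\F$.
\item[(3)] Every special $\R$-test configuration $\F$ with $H(\F)=H(\F_0)$
equals $\F_0$ up to a shift.
\end{itemize}
\end{theo}

No equivariance is assumed in (2) or (3). Thus $\F_0$ is the only equivariant
special $\R$-test configuration that minimizes $H$ among the equivariant
normal ones, and it is the semistable degeneration of $M$. This is the main
theorem of Li-Li \cite[Theorem 1.3]{LL}.

The proof in \cite{LL} starts by classifying all equivariant normal $\R$-test
configurations. It then estimates their H-invariants by means of Okounkov
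bodies, log canonical thresholds and approximation by $\mathbb Z$-test
configurations. Finally, it passes from equivariant competitors to arbitrary
ones by quoting the existence and uniqueness of the minimizer from
\cite{HL,BLXZ}. The extension to spherical varieties in \cite{LL2} takes the
same last step, while Wang-Zhu \cite{WZ} treat spherical manifolds through the
flow. These arguments therefore rest on \cite{LXZ} or on the Hamilton-Tian
conjecture. The same is true if one deduces the equivariant statement directly
from \cite{BLXZ}.

We replace all of these steps by two lemmas. Lemma \ref{big-cell} moves an
arbitrary divisorial valuation into good position on the big cell. It bounds
$H$ from below on invariant filtrations without any description of them. Lemma
\ref{convex} gives convexity on a single space $H^0(M,-kK_M)$. On a
finite-dimensional space, a minimizer exists by a Cauchy sequence argument, so
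no finite generation problem arises. The classification in \cite{LL} and the
application there to $SO_4(\C)$ are separate results, which we do not revisit.

Several ideas come from earlier work. The function \eqref{calH} is from
\cite{LL}, and degenerations such as $\F_\Lambda$ go back to Popov \cite{Po}
(see also \cite{AB,Del}). Lemma \ref{big-cell} is a valuative form of the fact
that translates of one chart cover the wonderful compactification of De
Concini-Procesi \cite{DP}. Lemma \ref{convex} is a fixed-degree version of the
convexity in \cite[Theorem 3.7]{BLXZ}, which builds on \cite{XZ} and is the
algebraic analogue of Berndtsson's theorem \cite{Ber}. We prove it by
restriction to a diagonal, the device used for subadditivity of multiplier
ideals in \cite{DEL}. Deducing invariance from uniqueness is Kempf's principle
\cite{Ke}, applied to K-stability by Zhuang \cite{Zh}. Optimal norms in a
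fixed degree have been studied by Hisamoto \cite{His}, through a quantized
flow on Fano manifolds, and by Yao \cite{Yao} for Chow stability. Our last
step reproves the fact that equivalent valuative filtrations coincide
\cite{HL,BLXZ}.

Section 2 fixes the definitions and lists the standard results that we quote.
Section 3 constructs $\F_\Lambda$ and shows that it is special. Section 4
estimates the H-invariant and proves Theorem \ref{main}.

\section{Preliminaries}

Throughout, $n=\dim M$ and $r$ is a sufficiently divisible positive integer;
in particular $-rK_M$ is very ample. All degrees $k$ are multiples of $r$. We
put $R_k=H^0(M,-kK_M)$, $N_k=\dim R_k$ and $R=\oplus_kR_k$.

\subsection{Norms and filtrations}
A \emph{norm} on $R_k$, written additively, is a function
$\chi:R_k\setminus\{0\}\to\R$, extended by $\chi(0)=+\infty$, such that
$$\chi(cs)=\chi(s)\quad(c\in\C^*),\qquad
\chi(s+s')\geq\min\{\chi(s),\chi(s')\}.$$
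A basis $(s_i)$ is \emph{adapted} to $\chi$ if
$\chi(\sum c_is_i)=\min_{c_i\neq0}\chi(s_i)$. Any two norms have a common
adapted basis \cite[Proposition 1.14]{BE}, and for such a basis
\begin{align}\label{sup-dist}
\sup_{s\neq0}|\chi(s)-\chi'(s)|=\max_i|\chi(s_i)-\chi'(s_i)|.
\end{align}

We describe a filtration $\F$ of $R$ by its order function
$\F(s)=\max\{a\,|\,s\in\F^aR_k\}$. So a \emph{filtration} is a norm on each
$R_k$ such that $\F(ss')\geq\F(s)+\F(s')$, and $|\F|\leq Ck$ on
$R_k\setminus\{0\}$ for some constant $C$. A \emph{shift} adds $ck$ to $\F$ on
$R_k$, for a fixed $c\in\R$.

The filtration is an \emph{$\R$-test configuration} if it is finitely
generated, that is, if the algebra
$\Gr(\F)=\oplus_{k,a}\F^aR_k/\F^{>a}R_k$ is finitely generated. It is
\emph{special} if moreover $\mathcal X_0={\rm Proj}\,\Gr(\F)$ is a klt
$\Q$-Fano variety with anticanonical ring $\Gr(\F)$. In that case $\Gr(\F)$ is
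a domain, which says that
\begin{align}\label{additive}
\F(ss')=\F(s)+\F(s').
\end{align}
A filtration is \emph{equivariant} under a group if the group preserves its
order function.

\subsection{The H-invariant}
Let $M^{\rm div}_\Q$ be the set of valuations $v=c\cdot\ord_E$, with
$c\in\Q_{\geq0}$ and $E$ a prime divisor over $M$. Write $A(v)$ for the log
discrepancy. For a norm $\chi$ on $R_k$, $k>0$, with adapted basis $(s_i)$,
set
\begin{align*}
L_k(\chi,v)&=A(v)+\max_{s\neq0}\Big(\chi(s)-\frac{v(s)}k\Big),\\
L_k(\chi)&=\inf_{v\in M^{\rm div}_\Q}L_k(\chi,v),\qquad
I_k(\chi)=\frac1{N_k}\sum_ie^{-\chi(s_i)}.
\end{align*}
The maximum is attained on the basis. Indeed, if $s_i$ has the least value of
$v$ among the basis vectors occurring in $s$, then $v(s)\geq v(s_i)$ and
$\chi(s)\leq\chi(s_i)$.

For a filtration $\F$ put $\chi_k=\frac1k\F|_{R_k}$. The H-invariant is
$H=L^{\rm NA}-S^{\rm NA}$, where
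\begin{align}\label{H-def}
L^{\rm NA}(\F)=\inf_{v\in M^{\rm div}_\Q}\sup_{k>0}L_k(\chi_k,v),\qquad
S^{\rm NA}(\F)=-\ln\lim_{k\to\infty}I_k(\chi_k).
\end{align}
This is the definition of \cite{HL,LL}, with the non-Archimedean metric of
$\F$ written out. The limit exists, and equals the integral over the Okounkov
body used there, by Boucksom-Chen \cite{BC}. Shifts do not change $H$, and
\begin{align}\label{L-Lk}
L^{\rm NA}(\F)\geq L_k(\chi_k)\quad\text{for all }k>0.
\end{align}

\subsection{Group compactifications}
We use the following notation.
\begin{itemize}
\item $\hat G=G\times G$. The torus $T\subset G$ is maximal, and $U^\pm$ are
the unipotent radicals of two opposite Borel subgroups containing $T$.
\item $\mathfrak M$ is the character lattice of $T$, and $\Phi_+$ is the set
of roots of $U^+$.
\item $\ap=\{\Lambda\in{\rm Hom}(\mathfrak M,\R)\,|\,
\Lambda(\alpha)\geq0\text{ for all }\alpha\in\Phi_+\}$.
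\item $V_\lambda$ is the irreducible $G$-module of highest weight $\lambda$,
and $E_\lambda\subset\C[G]$ is its space of matrix coefficients.
\end{itemize}
The $E_\lambda$ are pairwise non-isomorphic irreducible $\hat G$-modules, of
dimension $(\dim V_\lambda)^2$.

Write a point of the big cell $U^-\times T\times U^+\subset G$ as
$g=u^-tu^+$, and regard each character $t^\mu$ as a rational function on $G$.
For dominant $\lambda$, the function $t^\lambda$ is the highest matrix
coefficient of $V_\lambda$, and it spans the $U^-\times U^+$-invariants of
$E_\lambda$. The bi-invariant volume form of $G$ is
\begin{align}\label{haar}
\omega=t^{2\rho}\,du^-\wedge\frac{dt}t\wedge du^+,
\end{align}
where $du^\pm$ and $dt/t$ are invariant volume forms on $U^\pm$ and $T$. For
$v=c\cdot\ord_E$, put $A_\omega(v)=c(1+\ord_E\,\omega)$, where $\omega$ is
viewed as a rational form on a smooth model containing $E$. Computing
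canonical divisors with $\omega$ gives
\begin{align}\label{A-omega}
A(v)-\frac{v(s)}k=A_\omega(v)-\frac{v(f)}k
\qquad\text{for }s=f\omega^{-k}\in R_k\setminus\{0\}.
\end{align}

We quote three classical facts.
\begin{itemize}
\item[(G1)] There is a rational polytope $P_+$ with non-empty interior in the
dominant chamber of $\mathfrak M_\R$, the moment polytope, such that
$$R_k=\bigoplus_{\lambda\in kP_+\cap\mathfrak M}E_\lambda\,\omega^{-k}.$$
See \cite[Section 2.1]{AK}. We take $P_+$ to be closed.
\item[(G2)] A spherical variety whose canonical divisor is $\Q$-Cartier is klt
(\cite[Section 5]{AB}, \cite[Section 5]{Pa}). In particular $M$ is klt.
\item[(G3)] Let a connected reductive group act rationally on a $\C$-algebra
that is a domain. If the invariants of a maximal unipotent subgroup form a
finitely generated normal algebra, then the whole algebra is finitely
generated and normal (\cite{Po}, \cite[Appendix D]{Ti}).
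\end{itemize}

\subsection{Multiplier ideals}
The following three facts are used only in Lemma \ref{convex}.
\begin{itemize}
\item[(B1)] Let $\mathfrak b\neq0$ be an ideal sheaf on a klt variety $X$, let
$c\in\Q_{>0}$, and let $\varphi:Y\to X$ be a log resolution with
$\mathfrak b\mathcal O_Y=\mathcal O_Y(-B)$. The ideal
$\mathcal J(\mathfrak b^c)=\varphi_*\mathcal O_Y(\lceil K_{Y/X}-cB\rceil)$
does not depend on $Y$ \cite[Section 9.3.G]{Laz}. Hence a regular function $P$
lies in it if and only if
$$w(P)+A_X(w)>c\,w(\mathfrak b)$$
for all non-trivial divisorial valuations $w$, and it is enough to test the
prime divisors of one $Y$.
\item[(B2)] The $\C^*$-invariant divisorial valuations $w$ on $M\times\C_z$
with $w(z)=1$ are exactly the \emph{Gauss extensions}
$w(\sum f_jz^j)=\min_j(v(f_j)+j)$ of the valuations $v\in M^{\rm div}_\Q$. The
log discrepancy of $w$ is $A(v)+1$ \cite[Section 4]{BHJ}.
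\item[(B3)] (Kawamata-Viehweg vanishing \cite[Theorem 1-2-3]{KMM}.) Let $Y$ be
a smooth variety, projective over an affine variety. Let $D$ be a $\Q$-divisor
with simple normal crossing support such that $D-K_Y$ is relatively nef and
big. Then $H^1(Y,\lceil D\rceil)=0$.
\end{itemize}

\section{Valuations and equivariant special $\R$-test configurations}

\subsection{Valuations on the big cell}
For $\Lambda\in\ap$, let $v_\Lambda$ be the monomial valuation on the big cell
given by
$$v_\Lambda\Big(\sum_\mu c_\mu(u^-,u^+)t^\mu\Big)
=\min_{c_\mu\neq0}(-\Lambda(\mu)).$$

\begin{lem}\label{monomial}
If $f=\sum f_\lambda$ with $f_\lambda\in E_\lambda$, then
$v_\Lambda(f)=\min_{f_\lambda\neq0}(-\Lambda(\lambda))$. If $\Lambda$ is
rational, then $v_\Lambda\in M^{\rm div}_\Q$ and
$A_\omega(v_\Lambda)=-\Lambda(2\rho)$.
\end{lem}

\begin{proof}
Write $f_\lambda(g)={\rm tr}(Qg)$ with $Q\in{\rm End}(V_\lambda)$, and let
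$p_\mu$ be the projections onto the weight spaces of $V_\lambda$. Then
$$f_\lambda(u^-tu^+)=\sum_{\mu\preceq\lambda}{\rm tr}(Qu^-p_\mu u^+)\,t^\mu,$$
where $\preceq$ is the dominance order. The $U^-$-orbit of a highest weight
vector spans $V_\lambda$, and dually for $U^+$. So the operators
$u^-p_\lambda u^+$ span ${\rm End}(V_\lambda)$, and $t^\lambda$ occurs
whenever $f_\lambda\neq0$.

Since $\Lambda$ is non-decreasing for $\preceq$, we get ``$\geq$'' in the
first claim. Among the $\lambda$ that attain the minimum, take one that is
maximal for $\preceq$. Then $t^\lambda$ occurs in $f_\lambda$ and in no other
component of $f$, so equality holds.

The second claim is trivial for $\Lambda=0$. For rational $\Lambda\neq0$, the
valuation $v_\Lambda$ is a rational multiple of the order along
$U^-\times D\times U^+$, where $D$ is the toric divisor of the ray through
$-\Lambda$. By \eqref{haar}, $t^{-2\rho}\omega$ has a simple pole there. Hence
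$A_\omega(v_\Lambda)=v_\Lambda(t^{2\rho})=-\Lambda(2\rho)$.
\end{proof}

After a translation, every divisorial valuation can be compared with some
$v_\Lambda$.

\begin{lem}\label{big-cell}
Every $\hat G$-orbit in $M^{\rm div}_\Q$ contains a valuation $v$ such that
the linear form $\Lambda(\mu):=-v(t^\mu)$ lies in $\ap$ and
$A_\omega(v)\geq-\Lambda(2\rho)$.
\end{lem}

\begin{proof}
The translates of $t^{2\rho}$ span $E_{2\rho}$, so a given valuation attains
its minimum on $E_{2\rho}$ at one of them. We may therefore choose $v$ in the
orbit with $v(f)\geq v(t^{2\rho})$ for all $f\in E_{2\rho}$. In a weight basis
of $V_{2\rho}$, this says that the matrix
\begin{align}\label{matrix}
t^{-2\rho}g=u^-\cdot{\rm diag}(t^{\mu-2\rho})\cdot u^+
\end{align}
has entries in the valuation ring $\mathcal O_v$.

This matrix sends the highest weight vector $e$ to $u^-e$. The map
$u^-\mapsto u^-e$ is a closed embedding of $U^-$ in $V_{2\rho}$: the
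stabilizer is trivial because $2\rho$ is regular, and orbits of unipotent
groups in affine space are closed. Hence $\C[U^-]\subset\mathcal O_v$. The
dual argument gives $\C[U^+]\subset\mathcal O_v$.

It follows that the diagonal factor in \eqref{matrix} also has entries in
$\mathcal O_v$. For each simple root $\alpha$, the weight $2\rho-\alpha$
occurs in $V_{2\rho}$, so $\Lambda(\alpha)=v(t^{-\alpha})\geq0$.

Finally, the forms $du^\pm$ are regular along the divisor of $v$, and a wedge
product of logarithmic differentials has at most a simple pole along any
divisor. So \eqref{haar} gives $A_\omega(v)\geq v(t^{2\rho})=-\Lambda(2\rho)$.
\end{proof}

\subsection{The central fibre}
For $\Lambda\in\ap$ define
\begin{align}\label{F-Lambda}
\F_\Lambda(f\omega^{-k})=v_\Lambda(f)+k\Lambda(2\rho).
\end{align}
By Lemma \ref{monomial}, $\F_\Lambda^aR_k$ is the sum of the
$E_\lambda\omega^{-k}$ with $\Lambda(2k\rho-\lambda)\geq a$. So $\F_\Lambda$
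is a $\hat G$-equivariant filtration.

\begin{prop}\label{special}
$\F_\Lambda$ is a special $\R$-test configuration.
\end{prop}

\begin{proof}
The algebra $\Gr(\F_\Lambda)$ is a domain, because $v_\Lambda$ is a valuation.
As a graded $\hat G$-module it is $R$. Its product is obtained from that of
$R$ by keeping, in $E_\lambda\cdot E_\mu$, only the components $E_\nu$ with
$\Lambda(\lambda+\mu-\nu)=0$. Here $\lambda+\mu-\nu$ is a sum of simple roots.
So the algebra, graded by $k$, depends only on the set of simple roots on
which $\Lambda$ vanishes. We may thus assume that $\Lambda$ is integral.

The $U^-\times U^+$-invariants of $\Gr(\F_\Lambda)$ are spanned by the
$t^\lambda\omega^{-k}$. They form the semigroup algebra of the points of
$\mathfrak M\times r\mathbb Z$ in the cone over $P_+$, which is finitely
generated and normal. By (G3), so is $\Gr(\F_\Lambda)$. Only finitely many
such algebras occur, so for $r$ sufficiently divisible all of them are
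generated in degree $r$.

The normal variety $\mathcal X_0={\rm Proj}\,\Gr(\F_\Lambda)$ is spherical.
Indeed, a rational function invariant under a Borel subgroup of $\hat G$ is a
quotient of two eigenvectors of the same degree and weight. It is constant
because $R_k$ is multiplicity free.

The Rees algebra $\oplus_k\oplus_{j\in\mathbb Z}z^{-j}\F_\Lambda^jR_k$ defines
a flat polarized family $(\mathcal X,\mathcal L)\to\C_z$ with central fibre
$\mathcal X_0$. Over $\C^*$ it is the product with fibre $(M,-rK_M)$. All
fibres are normal, so $\mathcal X$ is normal. The classes $\mathcal L$ and
$-rK_{\mathcal X}$ agree outside the principal prime divisor $\mathcal X_0$,
and hence they agree on $\mathcal X$. Adjunction on the smooth locus of
$\mathcal X_0$ gives $-rK_{\mathcal X_0}\sim\mathcal L|_{\mathcal X_0}$. So
$\mathcal X_0$ is $\Q$-Fano, and it is klt by (G2). Being normal and generated
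in degree $r$, the algebra $\Gr(\F_\Lambda)$ is the full section ring of
$\mathcal L|_{\mathcal X_0}$.
\end{proof}

\section{H-invariant and semistable degeneration}

\subsection{Reduction to the Weyl chamber}
The discrete version of \eqref{calH} is the convex function
$$\mathcal H_k(\Lambda)=\ln\Big(\frac1{N_k}\sum_{\lambda\in kP_+\cap\mathfrak M}
(\dim V_\lambda)^2e^{\Lambda(\lambda/k-2\rho)}\Big).$$
By Weyl's dimension formula and the convergence of Riemann sums,
$\mathcal H_k\to\mathcal H$ locally uniformly.

\begin{lem}\label{proper}
$\mathcal H$ has a unique minimum point $\Lambda_0$ in $\ap$, and
$\inf_{\ap}\mathcal H_k\to\mathcal H(\Lambda_0)$.
\end{lem}

\begin{proof}
Let $\Lambda\in\ap$ be rational and non-zero. Since $R_r$ is base point free,
some $s\in R_r$ has $v_\Lambda(s)=0$. Applying \eqref{A-omega} and Lemma
\ref{monomial} to $s$, and using that $M$ is klt, we get
$$0<A(v_\Lambda)\leq\max_{y\in P_+}\Lambda(y-2\rho).$$
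The $\Lambda\in\ap$ for which this maximum is $\leq0$ form a rational
polyhedral cone, which must therefore be $\{0\}$. So $\mathcal H$ tends to
$+\infty$ along every ray in $\ap$. It is also strictly convex, since $P_+$
has non-empty interior. Hence it has a unique minimum point $\Lambda_0$.

For large $k$ we have $\mathcal H_k(\Lambda)>\mathcal H_k(\Lambda_0)$ at all
$\Lambda\in\ap$ with $|\Lambda-\Lambda_0|=1$. By convexity, the infimum of
$\mathcal H_k$ is then attained where $|\Lambda-\Lambda_0|\leq1$. On that set
the convergence is uniform.
\end{proof}

\begin{prop}\label{reduction}
\begin{itemize}
\item[(1)] $H(\F_\Lambda)\leq\mathcal H(\Lambda)$ for all $\Lambda\in\ap$.
\item[(2)] Every $\hat G$-invariant norm $\chi$ on $R_k$ satisfies
$L_k(\chi)+\ln I_k(\chi)\geq\inf_{\ap}\mathcal H_k$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $\chi_k=\frac1k\F_\Lambda|_{R_k}$. Then
$\ln I_k(\chi_k)=\mathcal H_k(\Lambda)$, so
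$-S^{\rm NA}(\F_\Lambda)=\mathcal H(\Lambda)$. For rational $\Lambda'\in\ap$,
\eqref{A-omega} and Lemma \ref{monomial} give
$$L_k(\chi_k,v_{\Lambda'})\leq\max_{y\in P_+}(\Lambda'-\Lambda)(y-2\rho)
\quad\text{for all }k.$$
Letting $\Lambda'\to\Lambda$, we get $L^{\rm NA}(\F_\Lambda)\leq0$.

(2) Each subspace $\{\chi\geq a\}$ is a submodule, hence a sum of some of the
$E_\lambda\omega^{-k}$. With $\chi_\lambda=\chi(t^\lambda\omega^{-k})$, this
gives
$$I_k(\chi)=\frac1{N_k}\sum_\lambda(\dim V_\lambda)^2e^{-\chi_\lambda}.$$
The function $L_k(\chi,\cdot)$ is $\hat G$-invariant, so in computing its
infimum we may take $v$ as in Lemma \ref{big-cell}, with associated
$\Lambda\in\ap$. By \eqref{A-omega} for $s=t^\lambda\omega^{-k}$,
$$L_k(\chi,v)-\chi_\lambda\geq A_\omega(v)-\frac{v(t^\lambda)}k
\geq\Lambda\Big(\frac\lambda k-2\rho\Big).$$
Exponentiating and summing over $\lambda$ with weights
$(\dim V_\lambda)^2/N_k$, we obtain
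$L_k(\chi,v)+\ln I_k(\chi)\geq\mathcal H_k(\Lambda)$.
\end{proof}

Together with \eqref{L-Lk} and Lemma \ref{proper}, this already shows that
$\F_{\Lambda_0}$ minimizes $H$ among equivariant filtrations.

\subsection{Convexity and equivariance in a fixed degree}
We now remove the invariance assumption.

\begin{lem}\label{convex}
Let $(s_i)$ be a basis of $R_k$. Then the function
$$\psi(p)=\sup_{v\in M^{\rm div}_\Q}
\Big\{\min_i\Big(p_i+\frac{v(s_i)}k\Big)-A(v)\Big\},\qquad p\in\R^{N_k},$$
is concave.
\end{lem}

\begin{proof}
The $s_i$ have no common zero, so for every $v$,
\begin{align}\label{bpf}
\min_i\Big(p_i+\frac{v(s_i)}k\Big)\leq\max_ip_i.
\end{align}
Using the trivial valuation and $A\geq0$, we get
$\min p_i\leq\psi(p)\leq\max p_i$. The function $\psi$ is Lipschitz and
commutes with adding a constant to all the $p_i$. Rescaling $v$ shows that it
is positively homogeneous. So it suffices to prove
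\begin{align}\label{superadd}
\psi(p+q)\geq\psi(p)+\psi(q)-2\qquad\text{for }p,q\in\mathbb Z_{\geq0}^{N_k}.
\end{align}
Indeed, scaling then removes the constant $2$, and superadditivity extends to
all real vectors by continuity and translation.

Put $m=\lfloor\psi(p+q)\rfloor\geq0$. Fix a rational $\epsilon\in(0,1)$ and
put $c=(1-\epsilon)/k$. On $X=M\times\C^2$, let $\mathfrak b$ be the base
ideal of the sections $s_i\cdot(z_1^{p_i}z_2^{q_i})^k$ of $-kK_X$. Let
$Z=\{z_1=z_2\}\cong M\times\C_z$ and $\mathfrak b_Z=\mathfrak b\mathcal O_Z$.

\emph{Step-1: $z^m$ lies in $\mathcal J(\mathfrak b_Z^c)$.} We check (B1) on a
$\C^*$-equivariant log resolution of $(Z,\mathfrak b_Z)$. If a prime divisor
does not lie over $z=0$, then $\mathfrak b_Z$ has order $0$ along it, and the
inequality holds because $Z$ is klt. A prime divisor over $z=0$ is
$\C^*$-invariant. By (B2), its valuation is proportional to the Gauss
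extension $w$ of some $v$, and
\begin{align*}
c\,w(\mathfrak b_Z)&\leq\min_i\Big(p_i+q_i+\frac{v(s_i)}k\Big)
\leq\psi(p+q)+A(v)\\
&<m+1+A(v)=w(z^m)+A_Z(w).
\end{align*}

\emph{Step-2: $z^m$ extends to a section of $\mathcal J(\mathfrak b^c)$.} Take
a projective log resolution $\varphi:Y\to X$ of $(X,Z,\mathfrak b)$. Write
$\mathfrak b\mathcal O_Y=\mathcal O_Y(-B)$, let $Z'$ be the strict transform
of $Z$, and set
$$D=K_{Y/X}-cB-(\varphi^*Z-Z').$$
The divisor $Z'$ is not a component of $D$, and $D+Z'$ has simple normal
crossing support. Since $X\cong Z\times\C$, adjunction gives
$D|_{Z'}=K_{Z'/Z}-cB|_{Z'}$. Since $Z$ is principal,
$$D-Z'-K_Y\sim_\Q\epsilon(-\varphi^*K_X)+c(-k\varphi^*K_X-B).$$
The first term is nef and big over $\C^2$, and $-k\varphi^*K_X-B$ is globally
generated. By (B3), $H^1(Y,\lceil D\rceil-Z')=0$. So restriction of rational
functions gives a surjection
$$H^0(Y,\lceil D\rceil)\longrightarrow
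H^0(Z',\lceil K_{Z'/Z}-cB|_{Z'}\rceil).$$
The target contains $z^m$ by Step-1. The source is contained in
$H^0(X,\mathcal J(\mathfrak b^c))\subset\C[z_1,z_2]$, because
$\varphi^*Z\geq Z'$. Hence there is a polynomial $P$ in
$\mathcal J(\mathfrak b^c)$ with $P(z,z)=z^m$. It must contain a monomial
$z_1^{m_1}z_2^{m_2}$ with $m_1+m_2=m$.

\emph{Step-3: Proof of \eqref{superadd}.} Given $v\in M^{\rm div}_\Q$, define
$w$ on $X$ by $w(\sum f_{jl}z_1^jz_2^l)=\min(v(f_{jl})+j)$. This is the Gauss
extension in $z_1$, pulled back to the product with $\C_{z_2}$. So $w$ is
divisorial, $A_X(w)=A(v)+1$ and $w(P)\leq m_1$. By (B1),
$$m_1+1+A(v)>(1-\epsilon)\min_i\Big(p_i+\frac{v(s_i)}k\Big).$$
With \eqref{bpf}, this gives $\psi(p)\leq m_1+1+\epsilon\max p_i$. By
symmetry, $\psi(q)\leq m_2+1+\epsilon\max q_i$. Adding the two and letting
$\epsilon\to0$, we get $\psi(p)+\psi(q)\leq m+2$, which implies
\eqref{superadd}.
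\end{proof}

Fix $C>0$. Let $\mathcal N_k$ be the set of norms on $R_k$ with $|\chi|\leq C$
on $R_k\setminus\{0\}$, and set
$$\tilde H_k=L_k+I_k-1,\qquad h_k=\inf_{\mathcal N_k}\tilde H_k.$$
The infimum is finite, since $L_k\geq-C$ on $\mathcal N_k$.

\begin{prop}\label{level-k}
We have $h_k\geq\inf_{\ap}\mathcal H_k$. Moreover, if
$\chi,\chi'\in\mathcal N_k$ have the common adapted basis $(s_i)$, then
\begin{align}\label{uniform}
\frac1{N_k}\sum_i(\chi(s_i)-\chi'(s_i))^2
\leq4e^C\big(\tilde H_k(\chi)+\tilde H_k(\chi')-2h_k\big).
\end{align}
\end{prop}

\begin{proof}
Let $\chi''\in\mathcal N_k$ be the norm with adapted basis $(s_i)$ and
$\chi''(s_i)=\frac12(\chi(s_i)+\chi'(s_i))$. On norms with this adapted basis,
$L_k(\chi)=-\psi((-\chi(s_i))_i)$. So Lemma \ref{convex} gives
$2L_k(\chi'')\leq L_k(\chi)+L_k(\chi')$. For $a,b\leq C$,
$$e^{-a}+e^{-b}-2e^{-(a+b)/2}=(e^{-a/2}-e^{-b/2})^2
\geq\tfrac14e^{-C}(a-b)^2.$$
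These two estimates and $\tilde H_k(\chi'')\geq h_k$ prove \eqref{uniform}.

A uniform limit of norms is a norm, so $\mathcal N_k$ is complete for the
distance \eqref{sup-dist}. Both $L_k$ and $I_k$ are Lipschitz on
$\mathcal N_k$. By \eqref{sup-dist} and \eqref{uniform}, every minimizing
sequence for $\tilde H_k$ is Cauchy, and there is exactly one minimizer
$\chi$. The group $\hat G$ preserves $\mathcal N_k$ and $\tilde H_k$, so it
fixes $\chi$. Since $I_k-1\geq\ln I_k$, Proposition \ref{reduction} (2) gives
$h_k=\tilde H_k(\chi)\geq\inf_{\ap}\mathcal H_k$.
\end{proof}

\subsection{The minimizer}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{proper} provides $\Lambda_0$, and (1) is Proposition
\ref{special}.

\emph{Step-1: Minimality.} Let $\F$ be any filtration, shifted so that
$S^{\rm NA}(\F)=0$. Choose $C$ such that every $\chi_k=\frac1k\F|_{R_k}$ lies
in $\mathcal N_k$. Then $I_k(\chi_k)\to1$, and $L_k(\chi_k)\leq H(\F)$ by
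\eqref{L-Lk}. By Proposition \ref{level-k}, Lemma \ref{proper} and Proposition
\ref{reduction} (1),
\begin{align}\label{chain}
H(\F)\geq\limsup_k\tilde H_k(\chi_k)\geq\liminf_kh_k
\geq\mathcal H(\Lambda_0)\geq H(\F_0).
\end{align}
Taking $\F$ to be a shift of $\F_0$ shows that
$H(\F_0)=\mathcal H(\Lambda_0)$. This proves (2).

\emph{Step-2: Uniqueness.} Let $\F$ and $\F'$ be special minimizers, both
shifted so that $S^{\rm NA}=0$. Choose one $C$ for both, and a common adapted
basis $(s_i)$ of each $R_k$. By \eqref{chain}, the right-hand side of
\eqref{uniform} for the pair $\chi_k,\chi_k'$ tends to $0$.

Fix $\delta>0$, and let $W_k\subset R_k$ be the span of the $s_i$ with
$|\chi_k(s_i)-\chi'_k(s_i)|\leq\delta$. Then
$${\rm codim}\,W_k=o(k^n),\qquad
|\F-\F'|\leq\delta k\ \text{ on }W_k\setminus\{0\}.$$
Take a non-zero $s\in R_l$ with $l>0$, and put $k=jl$. The subspace
$s^jW_k\subset R_{2k}$ has dimension $N_k-o(k^n)$, and $N_k/k^n$ has a
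positive limit. So for large $j$ it meets $W_{2k}$ in a non-zero element
$s^j\sigma$, with $\sigma\in W_k$. By \eqref{additive},
$$j|\F(s)-\F'(s)|\leq|(\F-\F')(s^j\sigma)|+|(\F-\F')(\sigma)|\leq3\delta jl.$$
Since $\delta$ is arbitrary, $\F(s)=\F'(s)$. Hence $\F=\F'$, which proves (3).
\end{proof}

\end{document}
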